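\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Prime to $p$ stability via idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei{\ss}mann proved that, on a normal projective variety, one \'etale cover
decides whether a vector bundle of given rank is $\mu$-stable on every cover
prime to the characteristic. We give a short proof, which descends an
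idempotent endomorphism instead of a bundle. On a curve, a tangent space
computation then bounds the dimension of the locus where stability is lost.
\end{abstract}

\maketitle

\subsection*{Keywords}
Slope stability $\cdot$ Galois cover $\cdot$ Endomorphism algebra $\cdot$
Jordan's theorem
\subsection*{Mathematics Subject Classification}
14H60 14D20 14H30

\section{Introduction}

Let $X$ be a normal projective variety over an algebraically closed field $k$
of characteristic $p\geq 0$. A stable vector bundle on $X$ can split after
pullback to a finite separable cover. By work of Biswas, Das, and Parameswaran,
see \cite{bp,bdp}, only the \'etale part of the cover is responsible for this.
Following \cite{fun}, a vector bundle is \emph{prime to $p$ stable} if its
pullback to every \'etale prime to $p$ cover is stable. In general this amounts
to infinitely many conditions. Wei{\ss}mann showed that one of them implies all
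the others, and the purpose of this paper is a short proof of his theorem.

\begin{thmx}[{\cite[Theorem 3.11]{fun}}; Theorem \ref{theorem-main} below]
Let $X$ be a normal projective variety of positive dimension and $r\geq 2$.
There is an \'etale prime to $p$ Galois cover $X_r\to X$ with the following
property: if a vector bundle of rank $r$ on $X$ is stable on $X_r$, then it is
stable on every prime to $p$ cover of $X$, \'etale or not. Consequently, the
prime to $p$ stable bundles form an open subset of the moduli space of Gieseker
semistable sheaves.
\end{thmx}

We also reprove his estimate for the complement of this open subset on a curve.

\begin{thmx}[{\cite[Theorem 4.9]{fun}}; Theorem \ref{theorem-big} below]
Let $C$ be a smooth projective curve of genus $g\geq 2$. Let $r\geq 2$ have
largest proper divisor $r_0$, and let $d\in\mathbf{Z}$. The bundles in
$M^{s,r,d}_C$ that are not prime to $p$ stable form a closed subset of dimension
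at most $rr_0(g-1)+1$, hence of codimension at least $2$. The bound on the
dimension is attained if $p$ is not the smallest prime factor of $r$.
\end{thmx}

In particular, the bundles trivialized by a prime to $p$ cover are not dense in
$M^{s,r,0}_C$, which is \cite[Corollary 3]{fun}.

Let $V$ be a stable bundle on $X$ and $Y\to X$ a Galois cover with group $G$.
The difficult case of Theorem 1 is $V_{\mid Y}\cong W^{\oplus e}$. Here $W$ is
isomorphic to its conjugates, but $G$ need not act on $W$. In \cite{fun} this
obstruction is removed by means of Tsen's theorem. That step is only available
on curves, and only after the determinant of $W$ has been made to descend. The
proof therefore passes through auxiliary ramified covers, Bertini's theorem, a
restriction theorem for stability, and the main result of \cite{bdp}. Patel and
Wei{\ss}mann \cite{pw} have since generalized that proof to twisted reflexive
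sheaves.

Our observation is that the obstruction can be left where it is. The group $G$
always acts on $\End(V_{\mid Y})$, which is a product of matrix algebras. By
Jordan's theorem a subgroup $H$ of bounded index fixes a primitive idempotent.
This idempotent is then an endomorphism of $V_{\mid Y/H}$, and it splits off a
direct summand. The argument is the same in all dimensions, has no case
distinction, and uses none of the tools named in the previous paragraph. The
same algebra gives the upper bound in Theorem 2: vectors tangent to the
exceptional locus at a general point commute with it, and Riemann--Roch counts
such vectors.

Several ingredients are not new. The appeal to Jordan's theorem, the cover $X_r$,
Lemma \ref{lemma-decomposition}, and the examples showing sharpness in Theorem 2
come from \cite{fun}. For \'etale trivializable bundles, a direct argument with
Jordan's theorem is already in \cite[Remark 3.12]{fun}. Endomorphism algebras of
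pullbacks are used to study stability in \cite{bp}, and the projective action on
a multiplicity space is a classical device of Clifford \cite{cl}. No result of
\cite{bdp,bp,pw,fun,strata} is assumed below.

In \S2 we decompose the pullback of a stable bundle and describe its
endomorphisms. In \S3 we find the idempotent and deduce Theorem 1. Theorem 2 is
proved in \S4.

\subsection*{Notation}
Varieties are integral, normal, projective over $k$, and of positive dimension.
A \emph{cover} $Y\to X$ is a finite surjective separable morphism of varieties.
It is \emph{Galois} if $\kappa(Y)/\kappa(X)$ is, and then $X=Y/G$ for the Galois
group $G$. It is \emph{prime to $p$} if $p$ does not divide the degree of its
Galois closure; for $p=0$ this is no condition. We write $F_{\mid Y}$ for the
pullback of a sheaf $F$. An open subset is \emph{big} if its complement has
codimension at least $2$.

Slopes are taken with respect to a fixed ample line bundle on $X$, and with
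respect to its pullback on a cover. \emph{Stable} means reflexive and
$\mu$-stable. For a curve $C$, the moduli space of stable bundles of rank $r$
and degree $d$ is $M^{s,r,d}_C$.

\section{Preliminary observations}

\subsection{Slopes}
We use the following textbook facts, see \cite[\S1.2, \S1.6, Lemma 3.2.1]{hl}
and \cite[\S1]{ha}.
\begin{enumerate}
\item[(S1)] The slopes of the non-zero subsheaves of a reflexive sheaf attain a
maximum. The saturation of a subsheaf $F$ is reflexive of slope $\geq\mu(F)$. If
the slopes agree and $F$ is reflexive, then $F$ is saturated.
\item[(S2)] Let $W$ be stable and let $F$ be torsion-free without subsheaves of
slope $>\mu(W)$. Then every non-zero morphism $W\to F$ is injective. If $F$ is
stable of slope $\mu(W)$, such a morphism is an isomorphism. Moreover,
$\End(W)=k$.
\item[(S3)] The slope can be computed on any big open subset, and pullback along
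a cover multiplies it by the degree of the cover. Hence a vector bundle that is
stable on some cover is itself stable.
\end{enumerate}

\subsection{Galois pullback}
The next lemma is part of \cite[Lemma 3.2]{fun}. Its proof is the usual socle
argument, compare \cite[Lemma 3.2.3]{hl}.

\begin{lemma}\label{lemma-decomposition}
Let $Y\to X$ be a Galois cover with group $G$ and $V$ a stable vector bundle on
$X$. Then
\begin{equation}\label{eq-decomposition}
V_{\mid Y}\cong\bigoplus_{i=1}^n W_i\otimes_k E_i
\qquad\text{and}\qquad
\End(V_{\mid Y})\cong\prod_{i=1}^n\End(E_i),
\end{equation}
where the $E_i$ are non-zero vector spaces and the $W_i$ are pairwise
non-isomorphic stable vector bundles of the same slope and rank.
\end{lemma}

\begin{proof}
Let $\mu$ be the maximal slope of a subsheaf of $V_{\mid Y}$. A saturated
subsheaf $W$ of slope $\mu$ and of least possible rank is stable. The group $G$
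permutes the subsheaves of $V_{\mid Y}$, preserving slope, rank, and stability.
Choose a direct sum of translates
\[
U=\sigma_1W\oplus\dots\oplus\sigma_mW\subseteq V_{\mid Y}
\]
with $m$ maximal. By (S1) it is saturated, and $V_{\mid Y}/U$ has no subsheaf of
slope $>\mu$. For $\sigma\in G$ the map $\sigma W\to V_{\mid Y}/U$ is not
injective, as $m$ is maximal, so it vanishes by (S2). Thus
$U=\sum_{\sigma\in G}\sigma W$ is $G$-invariant.

By Galois descent for $\kappa(Y)/\kappa(X)$, the generic fibre of $U$ comes from
the generic fibre of a saturated subsheaf $U'\subseteq V$. Over the big open
subset where $U'$ is a subbundle we have $U'_{\mid Y}=U$, since both are
saturated and they agree generically. Now (S3) gives $\mu(U')\geq\mu(V)$. Hence
$U'=V$ and $U=V_{\mid Y}$. The summands $\sigma_jW$ are therefore locally free.
Grouping isomorphic ones gives the first formula, and (S2) gives the second.
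\end{proof}

The group $G$ acts by $k$-algebra automorphisms on
$\End(V_{\mid Y})=H^0(Y,\sEnd(V)_{\mid Y})$. In a local frame of $V$ an
endomorphism is a matrix of functions on $Y$, and $G$ acts on the entries. The
functions invariant under a subgroup $H\subseteq G$ are the functions on $Y/H$.
Thus
\begin{equation}\label{eq-invariants}
\End(V_{\mid Y})^H=\End(V_{\mid Y/H}).
\end{equation}

\section{Proof of Theorem 1}

We show that a stable summand of $V_{\mid Y}$ splits off on an \'etale cover of
bounded degree, and then dominate all such covers. As in \cite{fun}, the bound
comes from a classical result on finite linear groups.

\begin{theorem}[Jordan \cite{jor} for $p=0$, Brauer--Feit \cite{bf} for $p>0$]
\label{theorem-jordan}
For each $r\geq 1$ there is a number $J(r)$ such that every finite subgroup of
$\mathrm{GL}_r(k)$ of order not divisible by $p$ has an abelian subgroup of
index at most $J(r)$.
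\end{theorem}

\subsection{An invariant idempotent}

\begin{lemma}[Key lemma]\label{lemma-key}
Let $Y\to X$ be a prime to $p$ Galois cover and $V$ a stable vector bundle of
rank $r$ on $X$. There is a factorization $Y\to Y'\to X$, with $Y'\to X$ \'etale
of degree at most $rJ(r)$, and a direct summand $W'\neq 0$ of $V_{\mid Y'}$ such
that $W'_{\mid Y}$ is stable.
\end{lemma}

\begin{proof}
Let $G$ be the Galois group and write
$A:=\End(V_{\mid Y})=\prod_{i=1}^n\End(E_i)$ as in \eqref{eq-decomposition}.
Both $n$ and $\dim E_1$ are at most $r$.

The group $G$ permutes the simple factors of $A$, so the stabilizer $G_1$ of the
first factor has index at most $r$. Automorphisms of a matrix algebra are inner.
Hence $G_1$ acts on $\End(E_1)$ through a homomorphism
$G_1\to\mathrm{PGL}(E_1)$. Let $\Gamma\subseteq\mathrm{SL}(E_1)$ be the preimage
of its image. On $k$-points, $\mathrm{SL}(E_1)\to\mathrm{PGL}(E_1)$ is
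surjective and its kernel is a finite subgroup of $k^{\ast}$. Thus $\Gamma$ is
finite of order not divisible by $p$. By Theorem \ref{theorem-jordan} it has an
abelian subgroup of index at most $J(r)$. This subgroup is diagonalizable, so it
commutes with a projector $\varepsilon\in\End(E_1)\subseteq A$ onto a line of
$E_1$. The stabilizer $H\subseteq G_1$ of $\varepsilon$ therefore satisfies
\[
[G:H]=[G:G_1]\,[G_1:H]\leq rJ(r).
\]
Put $Y':=Y/H$. By \eqref{eq-invariants}, $\varepsilon$ is an idempotent
endomorphism of $V_{\mid Y'}$. Its image $W'$ is a direct summand with
$W'_{\mid Y}\cong W_1$.

If $Y\to X$ is \'etale, we are done. In general, let $y\in Y$ be a closed point
over $x\in X$, with stabilizer $G_y$. Evaluation at $y$ is a map
$A\to\End(V\otimes k(x))$. It is injective by \eqref{eq-decomposition}, and it
takes the same value on $a$ and $\sigma a$ for $\sigma\in G_y$. So $G_y$ acts
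trivially on $A$, and $G_y\subseteq H$. The completed local rings of $Y/H$ and
$Y/G$ below $y$ are then both equal to $(\widehat{\cO}_{Y,y})^{G_y}$. Hence
$Y'\to X$ is \'etale.
\end{proof}

\subsection{The test cover}
The \'etale fundamental group of $X$ is topologically finitely generated, see
\cite[Expos\'e X, Th\'eor\`eme 2.9]{sga}. So $X$ has only finitely many \'etale
prime to $p$ covers of degree at most $rJ(r)$. Let $X_r\to X$ be the compositum
of their Galois closures. It is \'etale and Galois. It is also prime to $p$,
because its group embeds into the product of their Galois groups.

\begin{theorem}\label{theorem-main}
For a vector bundle $V$ of rank $r$ on a normal projective variety $X$ the
following are equivalent:
\begin{enumerate}[(i)]
\item $V_{\mid X_r}$ is stable.
\item $V$ is prime to $p$ stable.
\item $V_{\mid Y}$ is stable for every prime to $p$ cover $Y\to X$.
\end{enumerate}
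These bundles form an open subset of the moduli space of Gieseker semistable
sheaves on $X$.
\end{theorem}

\begin{proof}
The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) hold by definition.
Assume (i). By (S3), $V$ is stable and it suffices to check (iii) for Galois
covers $Y\to X$. Take $Y'$ and $W'$ as in Lemma \ref{lemma-key}. Since $X_r$
dominates $Y'$, the bundle $V_{\mid Y'}$ is stable, and so indecomposable. Thus
$W'=V_{\mid Y'}$, and $V_{\mid Y}=W'_{\mid Y}$ is stable.

Local freeness and $\mu$-stability are open conditions in flat families, see
\cite{ma} for the latter. Pulling a family back to $X_r$, we see that being a
vector bundle satisfying (i) is an open condition. The moduli space is a good
quotient of an open subscheme $R$ of a Quot scheme, see \cite[\S4.3]{hl} and
\cite{la}. The open subset of $R$ defined by our condition is invariant and
consists of Gieseker stable sheaves. It is therefore a union of fibres of the
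quotient map, and its image is open.
\end{proof}

\begin{remark}
The equivalence of (i) and (ii) holds, with the same proof, for reflexive
sheaves $V$. Indeed, for \'etale $Y\to X$ the pullback and its summands $W_i$
are reflexive, \eqref{eq-invariants} holds by \'etale descent, and the last
paragraph of the proof of Lemma \ref{lemma-key} is not needed.
\end{remark}

\section{Proof of Theorem 2}

Let $C$ be a smooth projective curve of genus $g\geq 2$. Fix $r\geq 2$ and
$d\in\mathbf{Z}$, and let $r_0$ be the largest proper divisor of $r$. Recall
that $M:=M^{s,r,d}_C$ is non-empty, smooth, and irreducible of dimension
$r^2(g-1)+1$. \'Etale locally it carries a universal family, whose
Kodaira--Spencer map identifies the tangent space at $V$ with
$H^1(C,\sEnd(V))$. See \cite[\S\S4.3--4.6]{hl} and \cite[Part I]{se}.

Let $Z\subseteq M$ be the set of bundles that are not prime to $p$ stable. It is
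closed by Theorem \ref{theorem-main}. We bound its dimension from above using
tangent spaces, and from below using direct images.

\subsection{Tangent spaces}
The number $ns^2(g-1)+1$ in the next proof also appears in \cite{strata}, where
it is obtained by parametrizing the summands of the pullback.

\begin{lemma}\label{lemma-upper}
We have $\dim Z\leq rr_0(g-1)+1$.
\end{lemma}

\begin{proof}
Let $\pi\colon D:=C_r\to C$ be the test cover and $G$ its Galois group. As
$\#G$ is invertible in $k$, every vector bundle $F$ on $C$ satisfies
\begin{equation}\label{eq-cohomology}
\pi^{\ast}\colon H^1(C,F)\xrightarrow{\ \sim\ }H^1(D,F_{\mid D})^G.
\end{equation}

We may assume $Z\neq\emptyset$. Choose a smooth connected scheme $T$ of
dimension $\dim Z$, \'etale over $Z_{\mathrm{red}}$, over which there is a
universal family $\mathcal{V}$. After shrinking $T$, the dimension of
$\End((\mathcal{V}_t)_{\mid D})$ does not depend on $t$. Fix a closed point
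$t\in T$ and put $V:=\mathcal{V}_t$. By Grauert's theorem, every
$a\in A:=\End(V_{\mid D})$ extends to an endomorphism of
$\mathcal{V}_{\mid D\times T}$ over a neighbourhood of $t$.

The tangent space of $T$ at $t$ is a subspace of $H^1(C,\sEnd(V))$. A vector
$\xi$ in it is the class of the corresponding first order deformation, viewed as
an extension of $V$ by $V$. We have just seen that the pullback of this
extension to $D$ has an endomorphism inducing $a$ on both ends. Hence
\begin{equation}\label{eq-commute}
a\circ\pi^{\ast}\xi=\pi^{\ast}\xi\circ a\qquad\text{for all }a\in A.
\end{equation}

Decompose $V_{\mid D}$ as in \eqref{eq-decomposition}. Then
\[
\sEnd(V_{\mid D})=\bigoplus_{i,j}\sHom(W_i,W_j)\otimes_k\Hom(E_i,E_j),
\]
and $A=\prod_i\End(E_i)$ acts from both sides through the second factors. So the
local sections commuting with $A$ form the direct summand
$B:=\bigoplus_i\sEnd(W_i)\otimes\id_{E_i}$. For the same reason, the classes in
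$H^1(D,\sEnd(V_{\mid D}))$ commuting with $A$ form the subspace $H^1(D,B)$.
Being the commutant of $A$, the subbundle $B$ is $G$-invariant, and so descends
to a subbundle $B_0\subseteq\sEnd(V)$. By \eqref{eq-commute} each
$\pi^{\ast}\xi$ lies in $H^1(D,B)^G$. Applying \eqref{eq-cohomology} to
$\sEnd(V)$ and to $B_0$ we get $\dim T\leq h^1(B_0)$.

Let $s$ be the rank of the $W_i$. Then $ns\leq r$, and $s$ is a proper divisor
of $r$ because $V_{\mid D}$ is not stable. The bundle $B_0$ has degree $0$ and
rank $ns^2\leq rr_0$, and $h^0(B_0)\leq\dim\End(V)=1$. Riemann--Roch gives
\[
\dim Z\leq h^1(B_0)\leq ns^2(g-1)+1\leq rr_0(g-1)+1.\qedhere
\]
\end{proof}

\subsection{Sharpness}
The following bundles are those of \cite[Lemma 4.7]{fun}, written as direct
images as in \cite{strata}. Note that $\ell:=r/r_0$ is the smallest prime factor
of $r$.

\begin{lemma}\label{lemma-lower}
If $\ell\neq p$, then $\dim Z\geq rr_0(g-1)+1$.
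\end{lemma}

\begin{proof}
A line bundle of order $\ell$ on $C$ defines an \'etale cyclic cover
$f\colon D\to C$ of degree $\ell$. Its genus satisfies $g_D-1=\ell(g-1)$. Let
$\sigma$ generate the Galois group, and let $U\subseteq M^{s,r_0,d}_D$ be the
open subset of bundles $W$ with $\sigma^{\ast}W\not\cong W$.

We first check that $U\neq\emptyset$. The invariants of $\sigma$ on
$H^1(D,\cO_D)$ have dimension $g<g_D$, so $\sigma$ acts non-trivially on
$\Pic^0(D)$. This group is divisible, so it contains an $L$ for which
$L^{\otimes r_0}$ is not fixed by $\sigma$. Comparing determinants, for any
$W\in M^{s,r_0,d}_D$ at least one of $W$ and $W\otimes L$ lies in $U$. Thus
\[
\dim U=r_0^2(g_D-1)+1=rr_0(g-1)+1.
\]

For $W\in U$ the bundle $V:=f_{\ast}W$ has rank $r$, and it has degree $d$
because $\chi(V)=\chi(W)$. We have
$V_{\mid D}=\bigoplus_{i=0}^{\ell-1}(\sigma^i)^{\ast}W$. The summands are
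permuted cyclically by $\sigma$, and they are pairwise non-isomorphic as $\ell$
is prime. Let $0\neq F\subseteq V$ be a subbundle of slope $\geq\mu(V)$. Then
$F_{\mid D}$ contains a stable subbundle of slope $\mu(W)$, which by (S2) is one
of the summands. Being $\sigma$-invariant, $F_{\mid D}$ contains all of them,
and $F=V$. Thus $V$ is stable and lies in $Z$. Finally, the morphism
$U\to M$, $W\mapsto f_{\ast}W$, has finite fibres, since $W$ is one of the
$\ell$ stable summands of $V_{\mid D}$.
\end{proof}

\begin{theorem}\label{theorem-big}
The prime to $p$ stable bundles form a big open subset of $M^{s,r,d}_C$. Its
complement has dimension at most $rr_0(g-1)+1$, with equality if $p$ is not the
smallest prime factor of $r$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{theorem-main} with Lemmas \ref{lemma-upper} and
\ref{lemma-lower}. The codimension of $Z$ in $M$ is at least
$r(r-r_0)(g-1)\geq 2$.
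\end{proof}

\end{document}
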